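\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rI}{\mathbf{I}}
\newcommand{\rS}{\mathbf{S}}
\newcommand{\rU}{\mathbf{U}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\rZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}

\title[Counting solution-free sets without containers]{Counting sets free of arithmetic configurations without containers}
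\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A question of Cameron and Erd\H{o}s asks whether $\{1,\dots,n\}$ has $2^{(1+o(1))r_k(n)}$ subsets with no $k$-term arithmetic progression, $r_k(n)$ being the size of the largest one. Morris, Ortega and Ru\'e recently obtained this count for $k\geq5$ and infinitely many $n$, together with the bound $2^{O(r_k(n))}$ for $k\geq 3$ and every $n$. They deduced these results from two general theorems on translation-invariant linear systems, which they proved with hypergraph containers.

We give a short, self-contained proof of both general theorems. In place of a family of containers it uses one set, chosen to maximise a penalised count of its solution-free subsets. The proof also yields more: the count $2^{(1+o(1))r_k(n)}$ is valid for every $k\geq3$, along a set of integers $n$ of logarithmic density one.
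\end{abstract}
\maketitle

\section{Introduction}

How many subsets of $[n]=\{1,\dots,n\}$ avoid a given arithmetic configuration? If the largest such subset has $r(n)$ elements, then their number $f(n)$ satisfies
\begin{equation}\label{eq:naive}
2^{r(n)}\leq f(n)\leq (n+1)^{r(n)},
\end{equation}
where the lower bound comes from the subsets of one extremal example. Morris, Ortega and Ru\'e \cite{MOR} proved that the lower bound is close to the truth for a wide class of configurations, even though the order of magnitude of $r(n)$ is unknown. The purpose of this paper is to give a simpler proof of their results. We begin with the case of $k$-term arithmetic progressions, abbreviated to $k$-APs.

\subsection{Counting progression-free sets}
Let $r_k(n)$ be the largest size of a $k$-AP-free subset of $[n]$, and let $f_k(n)$ be the number of such subsets. For fixed $k\geq 3$ we have $r_k(n)=o(n)$ by Szemer\'edi's theorem \cite{Sz}, while Behrend's construction \cite{Beh} gives
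\begin{equation}\label{eq:behrend}
r_k(n)\geq r_3(n)\geq n\exp\bigl(-O(\sqrt{\log n})\bigr).
\end{equation}
For $k\geq5$, Rankin \cite{Ran} replaced the square root by a smaller power. The following problem was posed by Cameron and Erd\H{o}s \cite{CE}.

\begin{question}\label{q:CE}
Is $f_k(n)=2^{(1+o(1))r_k(n)}$?
\end{question}

Balogh, Liu and Sharifzadeh \cite{BLS} showed that $f_k(n)\leq 2^{O(r_k(n))}$ infinitely often. Morris, Ortega and Ru\'e \cite{MOR} extended this bound to every $n$. For $k\geq5$ they also obtained the exponent $(1+o(1))r_k(n)$ along an infinite sequence. That argument depends on Rankin's bound, and the cases $k=3,4$ are left as a question in \cite[Section 7]{MOR}. Our proof needs only \eqref{eq:behrend}, so it covers these cases as well.

\begin{theorem}\label{thm:aps}
Let $k\geq3$. Then $f_k(n)=2^{(1+o(1))r_k(n)}$ as $n\to\infty$ along a set of logarithmic density one, and $f_k(n)\leq2^{O(r_k(n))}$ for all $n$.
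\end{theorem}

\subsection{Counting sets free of other configurations}
We work in the full generality of \cite{MOR}, which is described in Section~\ref{sec:statements}. The two further applications given there therefore carry over, now with weaker assumptions for the sharp count. The first concerns typical systems of equations.

\begin{theorem}\label{thm:systems}
Let $h,k,t\geq3$ be integers with $\binom t2\leq k$. Consider the matrices $A\in\bZ^{(k-t+1)\times k}$ with entries in $[-h,h]$ and all row sums zero. Apart from an $O_k(1/h)$ proportion, they satisfy the conclusions of Theorems~\ref{thm:seq} and~\ref{thm:all} below, with $d=1$.
\end{theorem}

The second concerns the multidimensional Szemer\'edi theorem. For a finite $X\subset\bZ^d$, call a set \emph{$X$-free} if it contains no set $b+\tau X$ with $b\in\bR^d$ and $\tau\in\bR\setminus\{0\}$. Let $r_X(n)$ be the largest size of an $X$-free subset of $[n]^d$.

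\begin{theorem}\label{thm:patterns}
Let $X\subset\bZ^d$ be finite, with $|X|\geq3$. Then $[n]^d$ has $2^{(1+o(1))r_X(n)}$ subsets that are $X$-free as $n\to\infty$ along a set of logarithmic density one, and at most $2^{O(r_X(n))}$ such subsets for all $n$.
\end{theorem}

In both theorems the bound for all $n$ is from \cite{MOR}. The sharp count was proved there along an infinite sequence, for $\binom{t+2}{4}\leq k$ and for $|X|\geq5$ respectively. Earlier multidimensional counting results are due to Kim \cite{Kim} and to Behague, Hyde, Morrison, Noel and Wright \cite{BHMNW}.

\subsection{Context and main tools}
The proofs in \cite{BLS,MOR} rest on the container method of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST}. For the sharp count, \cite{MOR} combines the container lemma of Campos and Samotij \cite{CS} with a supersaturation theorem, proved by sampling grids and treating the boundary of $[n]^d$ separately. The bound for all $n$ uses in addition Freiman isomorphisms, a supermultiplicativity estimate, a passage to $\bZ/p\bZ$, and an iteration of the container lemma in the manner of Morris and Saxton \cite{MS}. Other recent treatments of container lemmas include \cite{NP,CC}.

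We avoid containers altogether. Let $i(C)$ count the solution-free subsets of $C$, let $r$ be the extremal number, and choose $C$ to maximise
\[
\log_2 i(C)+\frac{\eps r^2}{r+|C|}.
\]
There are then at most $2^{|C|+\eps r}$ solution-free sets in total, so we only have to bound $|C|$. By maximality, a random solution-free subset of $C$ is exponentially unlikely to miss any prescribed part of $C$. We deduce that a short list of pairs of points accounts for all solutions in $C$. Each of the two theorems then follows from one deletion argument. The only outside results needed for them are Jensen's inequality and Chebyshev's bound for the primes.

This also explains why Rankin's bound is no longer needed. The proof of the sharp count in \cite{MOR} compares extremal densities at two scales whose ratio is at least a power of $n^d/r$. Here the ratio is a power of $(1+|C|/r)\log n$, and $|C|/r$ turns out to be bounded.

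Several ingredients are borrowed. Measuring near-independence by covers comes from \cite{CS}, and our cover by sets of unusually small probability is modelled on Theorem~E there. Passing to a maximiser in order to gain a spreadness property is familiar from work on sunflowers \cite{ALWZ}. Using a small part of an independent set to exclude many vertices goes back to Kleitman and Winston \cite{KW}, and small random sets play a related role in \cite{ST2,KS}. Averaging over prime differences, a refinement of Varnavides' argument \cite{Var}, is taken from \cite{BLS,MOR}, as is the plan of working where the extremal density varies slowly. The random map to a torus in Section~\ref{sec:all} follows Green and Wolf \cite{GW} and especially O'Bryant \cite{OB}, who used it to find large progression-free subsets of sets with few progressions. It is also a relative of the hashing of Coppersmith and Winograd \cite{CW}.

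\subsection{Notation}
Both $f\lesssim g$ and $f=O(g)$ mean that $f$ is at most a constant multiple of $g$, with a constant that may depend on the forbidden configuration. Logarithms without a base are natural, and random sets are printed in bold. A set $\cN\subset\bN$ has \emph{logarithmic density one} if $\sum_{n\leq N,\,n\notin\cN}1/n=o(\log N)$.

A \emph{hypergraph} $\cH$ on $V$ is a family of subsets of $V$, called edges. We write $\cH[C]$ for the family of edges contained in $C$, and call $C$ \emph{independent} if there are none. A family $\cG$ \emph{covers} $\cH$ if each edge of $\cH$ contains a member of $\cG$. A \emph{pair} is a set of two elements.

\section{Statements of the main theorems}\label{sec:statements}

The following is the framework of \cite[Section 2]{MOR}, written in block notation. Fix integers $m,d\geq1$ and $k\geq3$.

\begin{definition}
Split $A\in\bZ^{m\times kd}$ into consecutive blocks $A_1,\dots,A_k\in\bZ^{m\times d}$. The matrix is \emph{translation-invariant} if $A_1+\dots+A_k=0$. A solution of
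\begin{equation}\label{eq:system}
A_1x_1+\dots+A_kx_k=0,\qquad x_1,\dots,x_k\in\bZ^d,
\end{equation}
is \emph{trivial} if $x_1=\dots=x_k$. The sets $\{x_1,\dots,x_k\}$ arising from non-trivial solutions form a hypergraph $\cS_A$, whose independent sets are called \emph{$A$-free}. We write $f_A(n)$ for the number of $A$-free subsets of $[n]^d$, and $r_A(n)$ for their largest size. Finally, we put $\rho(n)=r_A(n)/n^d$.
\end{definition}

Every edge of $\cS_A$ has between $2$ and $k$ points, so $\rho(1)=1$ and $\rho(n)>0$ for all $n$. As in \eqref{eq:naive}, we have $f_A(n)\geq2^{r_A(n)}$.

\begin{theorem}\label{thm:seq}
Suppose that $A\in\bZ^{m\times kd}$ is translation-invariant and that
\begin{equation}\label{eq:hyp}
r_A(n)\geq n^d\exp\bigl(-O((\log n)^\alpha)\bigr)\qquad\text{for some }0<\alpha<1.
\end{equation}
Then $f_A(n)=2^{(1+o(1))r_A(n)}$ as $n\to\infty$ along an infinite set $\cN\subset\bN$. Moreover, $\cN$ can be taken to have logarithmic density one.
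\end{theorem}

In \cite{MOR}, the first assertion is proved for $\alpha<1/2$. The next theorem is proved there under \eqref{eq:hyp}, which implies the hypothesis we use.

\begin{theorem}\label{thm:all}
Suppose that $A\in\bZ^{m\times kd}$ is translation-invariant and that $r_A(n)\gtrsim n^{d-1/(4k^2)}$. Then $f_A(n)\leq2^{O(r_A(n))}$ for all $n$.
\end{theorem}

Section~\ref{sec:tools} contains the combinatorial part of both proofs. They are completed in Sections~\ref{sec:seq} and~\ref{sec:all}, which are independent of each other. The results of the introduction are deduced in Section~\ref{sec:applications}.

\section{Tools}\label{sec:tools}

In this section all hypergraphs are finite, and their edges have between $2$ and $k$ vertices. Fix such a hypergraph $\cH$ on $V$. For $C\subset V$, let $i(C)$ be the number of independent subsets of $C$. We call $C$ \emph{$D$-sparse} if $\cH[C]$ is covered by at most $D|C|$ pairs from $C$.

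\subsection{Covers by pairs}
Given a hypergraph $\cG$ on $C$ and a set $S\subset C$, put
\[
\Gamma(S)=\{x\in C\colon x\in E\text{ and }E\setminus\{x\}\subset S\text{ for some }E\in\cG\}.
\]
For a graph this is the neighbourhood of $S$. The first lemma extends the fact that a graph of bounded degree has linearly many edges.

\begin{lemma}\label{lem:pairs}
Let $K\geq1$. If $|\Gamma(S)|\leq K|S|$ for every $S\subset C$, then $\cG$ is covered by at most $k(2K)^{k-1}|C|$ pairs.
\end{lemma}

\begin{proof}
We use induction on $|C|$, the case $C=\varnothing$ being trivial. Let $\rS$ contain each vertex of $C$ independently with probability $q=1/(2K)$. Then $\E|\Gamma(\rS)|\leq|C|/2$, so some $x\in C$ has $\Pr(x\in\Gamma(\rS))\leq1/2$.

Take a maximal collection $F_1,\dots,F_t$ of pairwise disjoint sets of the form $E\setminus\{x\}$ with $x\in E\in\cG$. The events $F_j\subset\rS$ are independent. Each has probability at least $q^{k-1}$ and implies $x\in\Gamma(\rS)$. Hence $1/2\leq\exp(-tq^{k-1})$, and so $t\leq(2K)^{k-1}$. By maximality, every edge through $x$ contains a pair $\{x,y\}$ with $y\in F_1\cup\dots\cup F_t$, and there are at most $kt$ such pairs. The remaining edges form a hypergraph on $C\setminus\{x\}$, to which the induction hypothesis applies.
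\end{proof}

The next lemma is the heart of the proof. It says that a set is sparse if none of its parts can be removed without losing many independent sets.

\begin{lemma}\label{lem:core}
Let $0<\delta\leq1/8$ and $C\subset V$. If $i(C\setminus W)\leq(1-4\delta)^{|W|}\,i(C)$ for every $W\subset C$, then $C$ is $\delta^{-k^2}$-sparse.
\end{lemma}

\begin{proof}
Let $\rI$ be a uniformly random independent subset of $C$. The hypothesis says that $\Pr(\rI\cap W=\varnothing)\leq(1-4\delta)^{|W|}$ for every $W\subset C$. Applying it to a uniformly random subset $\rW$ of $W$, chosen independently of $\rI$, we get
\begin{equation}\label{eq:moment}
\E\bigl[2^{-|\rI\cap W|}\bigr]=\Pr(\rI\cap\rW=\varnothing)\leq\E\bigl[(1-4\delta)^{|\rW|}\bigr]=(1-2\delta)^{|W|}\leq2^{-2\delta|W|}.
\end{equation}

Call $F\subset C$ \emph{rare} if $\Pr(F\subset\rI)<\delta^{|F|}$. The empty set is not rare, and neither is any singleton, since $\Pr(x\in\rI)\geq4\delta$. Every edge of $\cH[C]$ is rare. Thus the inclusion-minimal rare sets of size at most $k$ form a hypergraph $\cG$ that covers $\cH[C]$. We verify the hypothesis of Lemma~\ref{lem:pairs} for $\cG$.

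Fix $S\subset C$. For each $x\in\Gamma(S)$ fix $F_x\subset S\setminus\{x\}$ with $F_x\cup\{x\}\in\cG$. Since $F_x\cup\{x\}$ is rare and $F_x$ is not,
\[
\Pr(F_x\subset\rI)\geq\delta^{k-1}\qquad\text{and}\qquad\Pr(F_x\cup\{x\}\subset\rI)\leq\delta\Pr(F_x\subset\rI).
\]
Summing over $x$, we see that the random set $\rU=\{x\in\Gamma(S)\colon F_x\subset\rI\}$ satisfies
\begin{equation}\label{eq:U}
\E|\rU|\geq\delta^{k-1}|\Gamma(S)|\qquad\text{and}\qquad\E|\rI\cap\rU|\leq\delta\,\E|\rU|.
\end{equation}
On the other hand, $\rU$ is determined by $\rI\cap S$, so it takes at most $2^{|S|}$ values $W$. Summing over these values and using \eqref{eq:moment} gives
\[
\E\bigl[2^{2\delta|\rU|-|\rI\cap\rU|}\bigr]\leq\sum_W\E\bigl[2^{2\delta|W|-|\rI\cap W|}\bigr]\leq2^{|S|}.
\]
By Jensen's inequality and \eqref{eq:U},
\[
|S|\geq2\delta\,\E|\rU|-\E|\rI\cap\rU|\geq\delta\,\E|\rU|\geq\delta^k|\Gamma(S)|.
\]
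Lemma~\ref{lem:pairs} with $K=\delta^{-k}$ now covers $\cG$, and hence $\cH[C]$, by at most $k2^{k-1}\delta^{-k(k-1)}|C|$ pairs. This suffices, as $k2^{k-1}\leq8^k\leq\delta^{-k}$.
\end{proof}

\subsection{Reduction to one sparse set}
An extremal choice supplies the hypothesis of Lemma~\ref{lem:core} at little cost to the count.

\begin{proposition}\label{prop:one}
For all $r>0$ and $0<\eps\leq1$ there is a set $C\subset V$ such that, with $\lambda=|C|/r$,
\[
\log_2 i(V)\leq(\lambda+\eps)r\qquad\text{and}\qquad C\text{ is $D$-sparse for }D=\bigl(8(1+\lambda)^2/\eps\bigr)^{k^2}.
\]
\end{proposition}

\begin{proof}
Choose $C\subset V$ maximising $\Phi(C)=\log_2i(C)+\eps r^2/(r+|C|)$. Then
\[
\log_2i(V)\leq\Phi(V)\leq\Phi(C)\leq|C|+\eps r.
\]
Put $\delta=\eps/(8(1+\lambda)^2)\leq 1/8$. For $W\subset C$, the inequality $\Phi(C\setminus W)\leq\Phi(C)$ gives
\[
\log_2\frac{i(C)}{i(C\setminus W)}\geq\frac{\eps r^2}{r+|C|-|W|}-\frac{\eps r^2}{r+|C|}\geq\frac{\eps r^2|W|}{(r+|C|)^2}=8\delta|W|.
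\]
As $2^{-y}\leq1-y/2$ for $0\leq y\leq1$, we have $2^{-8\delta}\leq1-4\delta$, and Lemma~\ref{lem:core} applies.
\end{proof}

From now on $A$ is a fixed translation-invariant matrix, $V=[n]^d$ and $\cH=\cS_A[V]$, so that $i(V)=f_A(n)$.

\section{Bounds along an infinite sequence}\label{sec:seq}

Here we prove Theorem~\ref{thm:seq}. The first step is a supersaturation statement, which bounds the size of a sparse set. The idea is that the residue classes modulo a suitable prime separate nearly all of the covering pairs.

\begin{proposition}\label{prop:residues}
Let $n\geq2$, $D\geq1$ and $0<\eps\leq1$. If $C\subset[n]^d$ is $D$-sparse, then there is a prime $p\lesssim(\eps^{-1}D\log n)^2$ such that
\[
(1-\eps)|C|\leq p^d\,r_A(\lceil n/p\rceil).
\]
\end{proposition}

\begin{proof}
Consider the first $t=\lceil\eps^{-1}D\log_2n\rceil$ primes, which are all $O(t^2)$ by Chebyshev's bound. Two distinct points of $[n]^d$ are congruent modulo at most $\log_2n$ primes. So for one of our primes $p$, at most $D|C|\log_2(n)/t\leq\eps|C|$ of the covering pairs consist of congruent points. Delete one point from each such pair.

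What remains of $C$ meets each of the $p^d$ residue classes in an $A$-free set. This set lies in a grid $b+p\cdot[\lceil n/p\rceil]^d$ with $b\in\bZ^d$. Since $x\mapsto b+px$ preserves non-trivial solutions, it has at most $r_A(\lceil n/p\rceil)$ points.
\end{proof}

To use this we need values of $n$ just below which $\rho$ has not dropped quickly. Assume \eqref{eq:hyp} for the rest of the section, and put
\[
\beta=\frac{1+\alpha}2,\qquad w(n)=(\log n)^\beta,\qquad\eta=\eta(n)=(\log n)^{\beta-1}.
\]
Then $\alpha<\beta<1$ and $\eta\log\log n\to0$. For $n\geq2$ and $1\leq\ell\leq n$ we have $w(n)=\eta\log n$ and $w(\ell)\geq\eta\log\ell$, whence
\begin{equation}\label{eq:w}
e^{w(n)-w(\ell)}\leq(n/\ell)^\eta.
\end{equation}

\begin{lemma}\label{lem:smooth}
There is an infinite set $\cN\subset\bN$ such that, as $n\to\infty$ in $\cN$,
\begin{equation}\label{eq:smooth}
\rho(\ell)\leq(1+o(1))(n/\ell)^{\eta}\rho(n)\qquad\text{uniformly for }1\leq\ell\leq n.
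\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, the sequence $\rho(n)e^{w(n)}$ tends to infinity, so it exceeds all its earlier terms infinitely often. At each such $n$, \eqref{eq:w} gives \eqref{eq:smooth}, even without the $o(1)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:seq}]
Let $n\to\infty$ along any set $\cN$ satisfying \eqref{eq:smooth}. Apply Proposition~\ref{prop:one} with $r=r_A(n)$ and $\eps=1/\log n$. It is enough to show that $\lambda\leq1+o(1)$.

For large $n$, the prime supplied by Proposition~\ref{prop:residues} satisfies
\[
p\leq\bigl((1+\lambda)\log n\bigr)^{5k^2}.
\]
In particular $p=o(n)$, because $\lambda\leq1/\rho(n)=n^{o(1)}$. Thus $\ell=\lceil n/p\rceil$ satisfies $n\leq p\ell\leq(1+o(1))n$, and \eqref{eq:smooth} yields
\[
(1-\eps)\lambda r\leq(p\ell)^d\rho(\ell)\leq(1+o(1))\,p^\eta r.
\]
Since $(\log n)^\eta\to1$, it follows that
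\[
\lambda\leq(1+o(1))(1+\lambda)^{5k^2\eta}.
\]
For large $n$ this implies $\lambda\leq2\sqrt{1+\lambda}$, so $\lambda\leq5$. The right-hand side of the last display is therefore $1+o(1)$.
\end{proof}

This already recovers the theorem of \cite{MOR}, for all $\alpha<1$. The assertion about density follows from the same proof together with the next lemma, which is not used elsewhere.

\begin{lemma}\label{lem:density}
The set $\cN$ in Lemma~\ref{lem:smooth} can be taken to have logarithmic density one.
\end{lemma}

\begin{proof}
We replace $\rho$ by the non-increasing function $\sigma(n)=\min_{\ell\leq n}\rho(\ell)$. Put $g(n)=\log\sigma(n)+w(n)$ and $M(n)=\max_{\ell\leq n}g(\ell)$, and let $\cN=\{n\colon g(n)=M(n)\}$. We have $M(1)=0$. For $n\geq2$, the increment $M(n)-M(n-1)$ is zero if $n\notin\cN$, and at most $w(n)-w(n-1)$ otherwise. Therefore
\[
\sum_{n\leq N,\,n\notin\cN}\bigl(w(n)-w(n-1)\bigr)\leq w(N)-M(N)\leq-\log\sigma(N)\lesssim(\log N)^\alpha.
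\]
Each summand is at least $\beta(\log N)^{\beta-1}/n$ by the mean value theorem. Hence $\sum_{n\leq N,\,n\notin\cN}1/n\lesssim(\log N)^{1+\alpha-\beta}=o(\log N)$.

Now let $n\in\cN$ with $n\geq3$, and let $1\leq\ell\leq n$. Put $\ell'=\lceil\ell/\log n\rceil$ and pick $u\leq\ell'$ with $\rho(u)=\sigma(\ell')$. Cover $[\ell]^d$ by $\lceil\ell/u\rceil^d$ translates of $[u]^d$. As $u\lceil\ell/u\rceil\leq\ell+u-1\leq\ell+\ell/\log n$, this shows that $\rho(\ell)\leq(1+1/\log n)^d\sigma(\ell')$. Finally, $g(\ell')\leq g(n)$ and \eqref{eq:w} give
\[
\sigma(\ell')\leq(n/\ell')^\eta\sigma(n)\leq(\log n)^\eta(n/\ell)^\eta\rho(n),
\]
and \eqref{eq:smooth} follows.
\end{proof}

\section{Bounds for every \texorpdfstring{$n$}{n}}\label{sec:all}

We turn to Theorem~\ref{thm:all}. Without \eqref{eq:smooth}, we have to compare a sparse set with $r_A(n)$ itself. We do so by finding a large $A$-free set inside it, using an extremal set at a smaller scale as a template.

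\begin{proposition}\label{prop:torus}
If $C\subset[n]^d$ is $D$-sparse and $\ell\geq2D$ is a positive integer, then $\rho(\ell)|C|\lesssim r_A(n)$.
\end{proposition}

\begin{proof}
Let $s\geq2$ be an integer that bounds the sum of the absolute values in each row of $A$. Let $R\subset[\ell]^d$ be $A$-free of size $r_A(\ell)$. The cubes
\[
Q_u=\frac1{2s\ell}\bigl(u+[0,1/s)^d\bigr),\qquad u\in R,
\]
are disjoint subsets of $[0,1)^d$, of total volume $\mu=(2s^2)^{-d}\rho(\ell)$. Choose $\theta\in[0,1)$ and $b\in[0,1)^d$ uniformly and independently, and let $\phi(x)\in[0,1)^d$ be the reduction of $\theta x+b$ modulo $\bZ^d$. For each $x$, the point $\phi(x)$ is uniform and independent of $\theta$. Let $\rZ$ be the set of points of $C$ that are mapped into one of the cubes, so that $\E|\rZ|=\mu|C|$.

We claim that any solution $x_1,\dots,x_k\in\rZ$ of \eqref{eq:system} is mapped into a single cube. Write $\phi(x_j)=(u_j+v_j)/(2s\ell)$ with $u_j\in R$ and $v_j\in[0,1/s)^d$. Translation invariance gives $\sum_jA_j\phi(x_j)\in\bZ^m$, that is,
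\[
\sum_jA_ju_j+\sum_jA_jv_j\in2s\ell\,\bZ^m.
\]
The entries of the first sum are integers of absolute value at most $s\ell$, and those of the second have absolute value less than $1$. So the total is zero, and then the first sum is zero. As $R$ is $A$-free, we get $u_1=\dots=u_k$, as claimed.

Next let $\{x,y\}$ be a covering pair, and let $z$ be a non-zero coordinate of $x-y$. If $x$ and $y$ are mapped into the same cube, then $x\in\rZ$ and $\theta z$ lies within $1/(2\ell)$ of an integer. These two events are independent and have probabilities $\mu$ and $1/\ell$. Delete from $\rZ$ one point of each covering pair that is mapped into a single cube. By the claim, the remaining set is $A$-free. Taking expectations,
\[
r_A(n)\geq\mu|C|-D|C|\,\mu/\ell\geq\mu|C|/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Proposition~\ref{prop:one} with $r=r_A(n)$ and $\eps=1$, and then Proposition~\ref{prop:torus} with $\ell=\lceil2D\rceil\lesssim(1+\lambda)^{2k^2}$. We obtain
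\[
\lambda\lesssim1/\rho(\ell)\lesssim\ell^{1/(4k^2)}\lesssim(1+\lambda)^{1/2}.
\]
Hence $\lambda=O(1)$, and $\log_2f_A(n)\leq(\lambda+1)r_A(n)\lesssim r_A(n)$.
\end{proof}

\section{Applications}\label{sec:applications}

For each theorem in the introduction, it remains to exhibit a translation-invariant matrix satisfying \eqref{eq:hyp}. The verifications are standard (compare \cite{BHMNW} and \cite[Section 6]{MOR}), and the value $\alpha=1/2$ is now enough in every case.

\begin{proof}[Proof of Theorem~\ref{thm:aps}]
Take the equations $x_j-2x_{j+1}+x_{j+2}=0$ for $1\leq j\leq k-2$, and use \eqref{eq:behrend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Write $X=\{y_1,\dots,y_k\}$. The tuples $(b+\tau y_1,\dots,b+\tau y_k)$, with $b\in\bR^d$ and $\tau\in\bR$, form a subspace of $\bR^{kd}$ spanned by integer vectors. It is therefore the kernel of an integer matrix $A$. The tuples with $\tau=0$ are exactly the constant ones, so $A$ is translation-invariant, and a subset of $\bZ^d$ is $A$-free precisely when it is $X$-free.

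Choose $c\in\bZ^d$ so that, after relabelling, $c\cdot y_1<c\cdot y_2<c\cdot y_3$. Put $a=c\cdot(y_3-y_2)$ and $a'=c\cdot(y_2-y_1)$. For $\tau\neq0$, the numbers $z_j=c\cdot(b+\tau y_j)$ give a non-trivial solution of $az_1+a'z_3=(a+a')z_2$. For any fixed positive integers $a,a'$, Behrend's construction provides a set $R\subset[n]$ of size $n\exp(-O(\sqrt{\log n}))$ with no non-trivial solution of this equation; see \cite{Ruz}. The sets $\{x\in[n]^d\colon c\cdot x\in R+j\}$, for $j\in\bZ$, are then $X$-free. Their sizes add up to $n^d|R|$, and only $O(n)$ of them are non-empty. Thus $r_X(n)\gtrsim n^{d-1}|R|$, which gives \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
These matrices are translation-invariant. By a theorem of Shapira \cite{Sha}, in the form recalled in \cite[Section 6]{MOR}, all but an $O_k(1/h)$ proportion of them satisfy $r_A(n)\geq n\exp(-O_{h,k}(\sqrt{\log n}))$.
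\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:one} is tailored to counting. It does not provide fingerprints, and its exponent $k^2$ is poorer than what container lemmas give, so it does not replace them in problems about sparse random sets. For the theorems above, any polynomial dependence of $D$ on $1+\lambda$ and $1/\eps$ would be enough under \eqref{eq:hyp}.

We have not answered Question~\ref{q:CE} for all $n$, but the proofs reduce it to a statement about $r_k$ alone. Assume \eqref{eq:hyp} and fix $0<\eps<1$. The argument of Section~\ref{sec:all} bounds $\lambda$, and hence $D$, in terms of $\eps$ and $A$. The prime in Proposition~\ref{prop:residues} is then at most $(\log n)^3$ for large $n$. As $\eps$ is arbitrary,
\[
\log_2f_A(n)\leq(1+o(1))\max_{1\leq q\leq(\log n)^3}q^d\,r_A(\lceil n/q\rceil)
\]
as $n\to\infty$ through all integers. A positive answer to the following question would therefore settle the problem of Cameron and Erd\H{o}s.

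\begin{question}
Is $q\,r_k(\lceil n/q\rceil)=(1+o(1))r_k(n)$, uniformly over the integers $1\leq q\leq(\log n)^3$?
\end{question}

\end{document}
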